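\documentclass[aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Separation of energy loss and hadronization of heavy quarks by the system size dependence of heavy meson correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the momentum change of a heavy quark in the quark gluon plasma (QGP) can be separated from that due to hadronization if neither is parametrized. Both are described by arbitrary transition matrices in transverse momentum, and the path lengths of the quark and the antiquark fluctuate in a correlated way. We show that single meson spectra, whose system size dependence has been proposed for this purpose, leave the two momentum shifts undetermined, however many systems are measured. Adding one pair correlation does not make the solution unique, but two classes of pairs with different initial correlations do. Their system size dependence gives the hadronization matrix and the collision operator in closed form, without knowledge of the geometry. If the geometry is known, three systems of finite size generically suffice. For momentum losses proportional to $p_T$, a $p_T^{-4}$ integrated spectrum and similar geometries, two yields of near-side pairs fix the mean loss in the QGP within a factor $31/30$, with no input on the hadronization. We conclude that the different $Q\bar Q$ production processes supply the information which the single meson spectra lack.
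\end{abstract}

\maketitle

\section{Introduction}
\label{sec.1}

Ultrarelativistic nuclear collisions create a plasma of quarks and gluons (QGP), whose early history is hard to read from the light hadrons. Charm and bottom quarks are better suited. They are produced in the first hard collisions, at a rate calculable in perturbative QCD (pQCD), and survive the whole expansion~\cite{He}. The detector, however, records a hadron. Its momentum differs from that of the initial quark because of collisions in the QGP and because of hadronization, and only the combined effect is seen.

Many transport approaches describe the heavy meson data, although they differ in both steps~\cite{Rapp,Xu19,Hadr}. Bayesian analyses extract the parameters of a chosen transport equation for a chosen hadronization model~\cite{Xu18,Bayes}. Data-driven studies at high $p_T$ adopt a given form of the energy loss distribution~\cite{Arleo} or measure the shift of the quantiles of the spectrum~\cite{Brewer}. It is well known that a steep spectrum favours small losses~\cite{BDMS} and is little sensitive to the form of their distribution~\cite{Renk}.

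Recently Zhao, Aichelin, Gossiaux and Werner~\cite{ZAGW} calculated heavy hadron observables from p-p to Pb-Pb with EPOS4HQ. In their calculation the momentum shift in the QGP grows with the system size, whereas the shift due to hadronization does not. They concluded that the two can be separated by comparing integrated $D$-meson spectra of different systems. Light ion data~\cite{CMS,LHCb} and calculations~\cite{Vitev,Karmakar} have since made such comparisons possible. Ref.~\cite{ZAGW} also found that flavour creation, flavour excitation and gluon splitting give very different $Q\bar Q$ correlations, see also~\cite{ORiordan}. The momentum correlations of heavy pairs had been studied earlier, within specific models, as a probe of the path length and of the energy loss mechanism~\cite{Gossiaux,Uphoff,Cao}.

To our knowledge it has not been established which data determine the two processes when both are unknown. Here we answer this question analytically. Section~\ref{sec.2} defines the transport model and the observables. In section~\ref{sec.3} we show that single meson spectra are not sufficient. Section~\ref{sec.4} contains the main result: two classes of pairs determine the full transition probabilities of both processes, and hence much more than their mean momentum shifts. Section~\ref{sec.5} treats the high $p_T$ limit, in which the loss in the QGP can be obtained without knowing the normalization of the initial distributions. Our conclusions are given in section~\ref{sec.6}.

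\section{Heavy quark production and evolution}
\label{sec.2}

We work on a grid of $N\ge4$ transverse momenta, where $N$ can be arbitrarily large. The momenta form the column vector $p$, and $\one$ is the vector with all entries equal to one. The initial heavy quark spectrum is a vector $f$. A class $a$ of $Q\bar Q$ pairs is defined by a weight $w_a$, which is a symmetric function of the two rapidities and of the opening angle. The weighted distribution of the two initial momenta is a symmetric $N\times N$ matrix $C_a$. We take $f$ and $C_a$, per binary collision, from pQCD and neglect shadowing.

The interaction with the QGP is described by a collision operator $G$. For $j\ne i$, $G_{ji}\ge0$ is the rate for a change from $p_i$ to $p_j$, and $\one^TG=0$. A quark which crosses the optical depth $\ell$ evolves with $e^{\ell G}$. The depth contains the density and the path length, and it varies with the event, the production point and the direction. In the system $A$ it is a bounded random variable with mean $\lambda_A$. The depths $\ell_1,\ell_2$ of a pair both follow this distribution. They may be correlated in any way, and differently for each class. For given depths the two quarks evolve independently.

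Hadronization, including feed-down, is described by the probability $H_{ji}$ that a quark with $p_i$ is observed as a hadron with $p_j$, so that $\one^TH=\one^T$. We assume that $H$ is invertible, acts independently on the two quarks and is the same in all systems. The last property is the premise of Ref.~\cite{ZAGW}. No form is imposed on $G$ or $H$. In particular, both may increase the momentum, as thermalization and coalescence do.

The observed single and pair distributions are then
\begin{align}
n_A&=HK_Af,\qquad K_A=\av{e^{\ell G}}_A,\label{eq.n}\\
B_{A,a}&=H\,\av{e^{\ell_1G}\,C_a\,e^{\ell_2G^T}}_{A,a}\,H^T .\label{eq.B}
\end{align}
The mean momentum shifts, as functions of the quark momentum, are the vectors
\begin{equation}
\Delta^{\rm QGP}_A=K_A^Tp-p,\qquad \Delta^{\rm had}=H^Tp-p .
\label{eq.shift}
\end{equation}
These are the quantities which Ref.~\cite{ZAGW} compares.

Eq.~\eqref{eq.B} refers to hadrons from the same vertex. They are isolated by subtracting like-sign from unlike-sign pairs, as for balance functions~\cite{BDP,Basu,ZAGW}. Let $q_k=\pm1$ be the charm of hadron $k$. If the interactions are charge symmetric, and if the exchange of $Q$ and $\bar Q$ within any one pair leaves the probability of the event unchanged, the average of $q_kq_l$ at fixed momenta is $-1$ for partners and $0$ otherwise. Weighting all pairs with $-q_kq_l$ therefore gives Eq.~\eqref{eq.B} exactly, whatever the flow of the event.

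Eq.~\eqref{eq.B} also requires that the weight is conserved on average. At high $p_T$, where the directions change little, one may use windows in the opening angle and in the rapidity difference. These select different mixtures of the three production processes. At low $p_T$ one may use $w_1=1$ and $w_2=y_1y_2$. Indeed, if the medium and the hadronization are boost invariant and symmetric under reflection of the beam axis, the two rapidity changes are independent for a given event and vertex. Each is distributed symmetrically about zero, for any initial rapidity and any final $p_T$. The mean of the final product $y_1y_2$ is therefore the initial product. This choice needs a wide rapidity coverage.

\section{Momentum loss from single meson spectra}
\label{sec.3}

Extrapolating Eq.~\eqref{eq.n} to vanishing size gives $Hf$. A size scan thus separates the suppression of the spectrum by hadronization from the additional suppression by the QGP, as expected in Ref.~\cite{ZAGW}. It does not give the momentum shifts.

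Consider a model in which all entries of $H$ and all off-diagonal entries of $G$ are positive. Choose a system $A$ and suppose that $\one$, $p$, $k=K_A^Tp$ and $h=H^Tp$ are linearly independent.

\emph{For any sufficiently small vectors $\alpha,\beta$ with $\alpha\cdot f=\beta\cdot f=0$ there is a second model with the momentum shifts $\Delta^{\rm QGP}_A+\alpha$ and $\Delta^{\rm had}+\beta$, which has the same single meson spectra in all systems.}

To show this we use the transformation
\begin{equation}
G'=S^{-1}GS,\quad H'=HS,\quad Sf=f,\quad \one^TS=\one^T .
\label{eq.gauge}
\end{equation}
It is analogous to the gauge freedom of gate set tomography~\cite{GST}. It preserves the column sums and, for $S$ close to the unit matrix, the positivity. For every depth distribution it gives $K'=S^{-1}KS$, and hence $H'K'f=HKf$.

Let $u$ be orthogonal to $\one,p,h$ with $u\cdot k=1$, and let $v$ be orthogonal to $\one,p,k$ with $v\cdot h=1$. The matrix
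\begin{equation}
S=1+u\alpha^T+v\beta^T
\end{equation}
satisfies the conditions in Eq.~\eqref{eq.gauge} as well as $S^Tp=p$. Therefore $K_A'^Tp=S^Tk=k+\alpha$ and $H'^Tp=S^Th=h+\beta$, as claimed. The two curves in Eq.~\eqref{eq.shift} can thus be deformed independently, even if the initial spectrum and the geometry are known exactly. We will see in section~\ref{sec.5} that the ambiguity can be large.

\emph{If the pair distribution of one class, with invertible $C_1$, is also measured in all systems, a family of models with at least $(N-2)(N-3)/2$ parameters remains.}

Indeed, Eq.~\eqref{eq.B} is unchanged by Eq.~\eqref{eq.gauge} if $SC_1S^T=C_1$. Take $S=\exp(\Omega C_1^{-1})$, where $\Omega$ is antisymmetric and annihilates $\one$ and $C_1^{-1}f$. The exponent $X=\Omega C_1^{-1}$ obeys $XC_1+C_1X^T=0$, $Xf=0$ and $\one^TX=0$, so all conditions hold. Such matrices $\Omega$ form a space of at least the stated dimension, and different $S$ give different $H'$.

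The same construction, with $C_1$ replaced by the diagonal matrix $\Pi$ of an equilibrium distribution, preserves the detailed balance relation $G\Pi=\Pi G^T$. Imposing detailed balance therefore does not make the single spectra sufficient either.

\section{Correlations}
\label{sec.4}

\subsection{Two classes of pairs}
\label{sec.4a}

We now take two classes, which must be different enough in the following sense. The matrix $C_1$ is invertible, the matrix
\begin{equation}
J=C_2C_1^{-1}
\end{equation}
has $N$ distinct, possibly complex, eigenvalues $\mu_i$, and no term vanishes in the decomposition $f=\sum_if_i$ with $Jf_i=\mu_if_i$. The matrix $F=(f_1,\dots,f_N)$ is then invertible, and $f=F\one$.

These conditions concern the pQCD input only. For leading order flavour creation in two rapidity windows, for example, the two quarks have equal $p_T$ and both $C_a$ are diagonal. The $\mu_i$ are then the ratios of the two cross sections at $p_i$, and it suffices that these ratios are distinct and that $f$ and the diagonal of $C_1$ are positive. In general the conditions exclude only the zeros of a polynomial in the entries of $f$, $C_1$ and $C_2$. The example shows that this polynomial is not identically zero.

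We need two inversion formulas. The first is the simultaneous diagonalization used in source separation and tensor decomposition~\cite{Tong,Leurgans}, and in lattice spectroscopy~\cite{LW}. The second is its linearized form.

\emph{(i) An invertible matrix $T$ is uniquely determined by $n=Tf$ and $B_a=TC_aT^T$, $a=1,2$.}

Any matrix which reproduces $B_1$ is invertible, and
\begin{equation}
B_2B_1^{-1}=TJT^{-1}.
\label{eq.sim}
\end{equation}
Hence $Tf_i$ is the component of $n$ along the eigenvector of $B_2B_1^{-1}$ with eigenvalue $\mu_i$. Projecting out this component gives
\begin{equation}
T=(v_1,\dots,v_N)F^{-1},\quad
v_i=\prod_{j\ne i}\frac{B_2B_1^{-1}-\mu_j}{\mu_i-\mu_j}\;n .
\label{eq.T}
\end{equation}

\emph{(ii) Any matrix $Y$ is uniquely determined by $d=Yf$ and $D_a=YC_a+C_aY^T$, $a=1,2$.}

Because $JC_1=C_2$, the terms containing $Y^T$ cancel in
\begin{equation}
D_2-JD_1=(YJ-JY)\,C_1 .
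\end{equation}
In the basis $f_i$ the matrix $J$ is diagonal. For $\tilde Y=F^{-1}YF$ and $i\ne j$ we thus obtain
\begin{align}
\tilde Y_{ij}&=\frac{[F^{-1}(D_2-JD_1)C_1^{-1}F]_{ij}}{\mu_j-\mu_i},\nonumber\\
\tilde Y_{ii}&=(F^{-1}d)_i-\sum_{j\ne i}\tilde Y_{ij},
\label{eq.Y}
\end{align}
where the second line follows from $\tilde Y\one=F^{-1}d$.

\subsection{System size dependence}
\label{sec.4b}

Consider a sequence of systems with $\lambda_A\to0$ and $\av{\ell^2}_A/\lambda_A\to0$. Their depth distributions are otherwise unknown. None of them, not even p-p, is assumed to be free of a QGP.

\emph{The distributions $n_A$, $B_{A,1}$ and $B_{A,2}$ determine $H$, and they determine $G$ up to the choice of the unit of depth. For almost all $G$, the single meson spectrum of any further system, of arbitrary size and geometry, then determines its complete matrix $K_A$.}

We expand Eqs.~\eqref{eq.n} and \eqref{eq.B} in the depth. Since $\av{\ell_1\ell_2}\le\av{\ell^2}$, the correlation of the two paths enters only in the remainder:
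\begin{align}
n_A&=H(f+\lambda_AGf)+O(\av{\ell^2}_A),\nonumber\\
B_{A,a}&=H[C_a+\lambda_A(GC_a+C_aG^T)]H^T+O(\av{\ell^2}_A).
\label{eq.exp}
\end{align}
The limits are $Hf$ and $HC_aH^T$, so Eq.~\eqref{eq.T} gives $H$. We next multiply the deviations from these limits by $H^{-1}$ on the left and, for the pairs, by $(H^T)^{-1}$ on the right. Inserted in Eq.~\eqref{eq.Y} they give $\lambda_AG+O(\av{\ell^2}_A)$. For $G\neq0$, dividing by the norm and passing to the limit yields $G$ up to a positive factor. Thus we do not need to know how $\lambda_A$ depends on the mass number.

For a further system, $\bar f_A=H^{-1}n_A=K_Af$ is the quark spectrum just before hadronization. The matrix $K_A$ commutes with $G$, so that $K_AG^mf=G^m\bar f_A$ and
\begin{align}
K_A={}&(\bar f_A,G\bar f_A,\dots,G^{N-1}\bar f_A)\nonumber\\
&\times(f,Gf,\dots,G^{N-1}f)^{-1}.
\label{eq.K}
\end{align}
It remains to show that the inverse exists for almost all $G$. The determinant is a polynomial in $G$, so one example with $\one^TG=0$ is enough. Write $f$ as a sum of $N$ basis vectors, of which $N-1$ are orthogonal to $\one$. Let these be eigenvectors with distinct nonzero eigenvalues, and give the last one the eigenvalue zero. The determinant is then proportional to a nonzero Vandermonde determinant. This completes the proof, and Eq.~\eqref{eq.shift} gives both momentum shifts at every $p_T$.

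The determination of $H$ and $G$ uses only Eq.~\eqref{eq.exp}, which states that a thin medium acts on one quark at a time. It therefore carries over to rates which depend on the local temperature and flow, with $\lambda_AG$ replaced by the collision operator averaged along the paths. The same is true for $\bar f_A$. The form $e^{\ell G}$ is needed only for Eq.~\eqref{eq.K}.

If the two quarks are modified independently, no extrapolation is needed to obtain the product $HK_A$, provided it is invertible. It is given by Eq.~\eqref{eq.T} for each system. By Eq.~\eqref{eq.sim}, the eigenvalues of $B_{A,2}B_{A,1}^{-1}$ are then the pQCD numbers $\mu_i$, whatever the energy loss and the hadronization. Correlated paths change them only at second order in the depth. These eigenvalues test the production mechanism, and with it the input of the reconstruction.

The uniqueness of $H$ is not an artefact of the grid. For continuous momenta, suppose that $C_1$ is a positive quadratic form, and let it define a Hilbert space of functions of the quark momentum. For leading order flavour creation this is an $L^2$ space. Suppose that $C_2$ is represented in it by a bounded self-adjoint operator $M$, that $f$ is represented by a vector $e$, and that the vectors $M^me$ span a dense subspace. Let $H$ and $H'$ have the same limiting data, and let the images of bounded functions $\varphi$ under $H^T$, and under $H'^T$, be dense. The equality of $B_1$ makes $H^T\varphi\mapsto H'^T\varphi$ an isometry, which extends to a unitary operator $U$. The equality of $B_2$ and $n$ gives $UM=MU$ and $Ue=e$. Hence $U$ fixes every $M^me$, so $U=1$ and $H'^T\varphi=H^T\varphi$.

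\subsection{Three systems of finite size}
\label{sec.4c}

The limit of vanishing size can be avoided if the geometry is known, for example from hydrodynamics adjusted to the light hadrons. We take two systems $A$ and $A'$ with $\lambda_A\ne\lambda_{A'}$, and a third one whose depths are $t\ell$, where $\av{\ell}>0$ and $t>0$ is its overall size. The three joint depth distributions are known but arbitrary. They need not be small or similar to each other.

\emph{For almost all $(H,G)$, and for all $t$ outside a countable set which may depend on $(H,G)$, no other model has the same $n$, $B_1$ and $B_2$ in the three systems. Locally, $(H,G)$ is a Lipschitz function of these data.}

The argument is in the spirit of the identifiability theory of analytic systems~\cite{Sontag}. We let $\theta=(H,G)$ range over all real matrices with the prescribed column sums. They form an affine space of dimension $r=2N(N-1)$, in which the physical models have a nonempty interior. Let $\Phi(\theta)$ denote the data of $A$ and $A'$. It is real analytic, because the depths are bounded.

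First we show that the derivative of $\Phi$ is injective almost everywhere. Take $G=0$ and $H$ invertible, and write $\delta H=HX$. According to Eq.~\eqref{eq.exp}, the variations of the data of $A$ are
\begin{equation}
HYf,\quad H(YC_a+C_aY^T)H^T,\quad Y=X+\lambda_A\delta G .
\end{equation}
By (ii) they vanish only if $Y=0$. The same holds for $A'$, and $\lambda_A\ne\lambda_{A'}$ forces $X=\delta G=0$. The sum of the squared $r\times r$ minors of the Jacobian is therefore an analytic function which is not identically zero. The set $Z$ of its zeros has measure zero~\cite{Mityagin}. The complement of $Z$ is covered by countably many balls, on each of which $\Phi$ is injective with a Lipschitz inverse. This gives the local statement.

Second we show that two systems leave at most countably many solutions. Since $\Phi$ is locally Lipschitz, $\Phi(Z)$ has zero $r$-dimensional Hausdorff measure. Applying the Lipschitz inverse on each ball, we find that the $\theta$ with $\Phi(\theta)\in\Phi(Z)$ form a null set. We discard this set and the null set $\det H=0$. For any remaining $\theta$, all solutions $\theta'$ of $\Phi(\theta')=\Phi(\theta)$ lie outside $Z$, and each ball contains at most one of them.

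Finally, let $\theta'\ne\theta$ be such a solution. The difference between the predictions of $\theta$ and $\theta'$ for the third system is analytic in $t$ on the real line. If it vanished identically, its value at $t=0$ would give $H'=H$ by (i), and its derivative would give $G'=G$ by (ii). It therefore has only isolated zeros. The union of these zeros over all $\theta'$ is countable, and any other $t$ excludes every $\theta'$.

Only analyticity and Eq.~\eqref{eq.exp} have been used. The result thus also holds for classes which cover a wide range of opening angles, where the average in Eq.~\eqref{eq.B} includes this angle.

\section{Correlations at high transverse momentum}
\label{sec.5}

The formulas above contain inverse matrices and differences of eigenvalues, so they amplify errors on a fine grid. At high $p_T$ both momentum shifts are approximately proportional to $p_T$~\cite{ZAGW}. In this limit the mean shifts follow from a few integrated yields.

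We take the momentum to be continuous and assume exact scaling. A collision multiplies it by $x$ with the rate $\rho(dx)/(1-x)$ per unit depth, where $\rho$ is an arbitrary finite measure on $[0,1]$. A weight at $x=1$ represents a continuous drag. The fraction $\xi$ of the momentum retained after the depth $\ell$ then obeys, for $s>0$,
\begin{equation}
\av{\xi^s}_\ell=e^{-\ell\psi(s)},\qquad
\psi(s)=\int\rho(dx)\,\frac{1-x^s}{1-x}.
\end{equation}
Hadronization multiplies the momentum by an independent factor $z$. The initial single and pair yields scale with the momentum threshold as $p_0^{-\nu}$, and we choose the unit of depth such that $\psi(\nu)=1$. The systems are taken to be similar, $\ell=\lambda\eta$, with known ratios of the sizes $\lambda$ and an unknown distribution of $\eta$.

\subsection{Single meson yield}

A factor $\xi z$ in the momentum changes the yield above $p_0$ by $(\xi z)^\nu$. The integrated yield of Ref.~\cite{ZAGW} is therefore
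\begin{equation}
I(\lambda)=I_0\av{z^\nu}R(\lambda),\qquad R(\lambda)=\av{e^{-\lambda\eta}},
\label{eq.I}
\end{equation}
where $I_0$ is the initial yield. The mean fractional loss in the QGP is
\begin{equation}
1-\av{\xi}=1-R\big(\lambda\psi(1)\big).
\label{eq.loss}
\end{equation}
Eq.~\eqref{eq.I} does not depend on the shape of $\rho$. For $\nu>1$, on the other hand, $\psi(1)$ takes every value from $1/\nu$, for $\rho$ concentrated at $x=1$, to $1$, for $\rho$ concentrated at $x=0$.

As an illustration we take $\nu=4$, a depth without fluctuations, and the suppression factors found in Ref.~\cite{ZAGW} for Pb-Pb, $R\approx0.1$ and $\av{z^4}\approx0.5$. The loss in the QGP can then lie anywhere between 44\% and 90\%. For $z\le1$ the loss by hadronization can lie anywhere between 16\% and 50\%, because only $\av{z^4}\le\av{z}\le\av{z^4}^{1/4}$ is known. The single meson data do not even decide which of the two is larger.

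\subsection{Near-side pairs}

Two quarks emitted in nearly the same direction, as in gluon splitting, cross the same depth. Let $P_s(\lambda)$ be the number of such same-vertex pairs with $p_1^sp_2^{\nu-s}>p_0^\nu$, where $0<s<\nu$, and let $P_{s,0}$ be its finite initial value. The final state multiplies the left-hand side of this condition by $(\xi_1z_1)^s(\xi_2z_2)^{\nu-s}$, and therefore the yield by the mean of the same factor. We obtain
\begin{align}
P_s(\lambda)&=P_{s,0}\av{z^s}\av{z^{\nu-s}}\,R(\kappa_s\lambda),\nonumber\\
\kappa_s&=\psi(s)+\psi(\nu-s).
\label{eq.P}
\end{align}

\emph{In a double logarithmic plot against the system size, every pair yield is a translate of the single meson yield. The horizontal displacement depends only on the collisions in the QGP, and the vertical one only on production and hadronization.}

The displacements are unique. If $R(\kappa\lambda)=cR(\kappa'\lambda)$ on an interval, this holds for all $\lambda>0$ by analyticity. The limit $\lambda\to0$ gives $c=1$, and the monotony of $R$ gives $\kappa=\kappa'$. A shared unknown scale factor is eliminated in a related way in duration analysis~\cite{Honore}. Since
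\begin{equation}
1-x^\nu\le(1-x^s)+(1-x^{\nu-s})\le2(1-x^\nu),
\end{equation}
we have $1\le\kappa_s\le2$. Pairs in a light system are thus calibrated by single mesons in systems of at most twice its depth.

Unequal depths give only a second order correction. Write $\ell_{1,2}=m\pm b$, with $b$ distributed symmetrically. Then $R(\kappa_s\lambda)=\av{e^{-\kappa_sm}\cosh\kappa_sb}$, and in the pair yield $\kappa_sb$ is replaced by $[\psi(s)-\psi(\nu-s)]b$. From $\cosh u-1\le u^2e^{|u|}/2$ and $|b|\le m$ it follows that $R(\kappa_s\lambda)$ exceeds the true factor by an amount between zero and $\av{(\ell_1-\ell_2)^2}/2$.

\emph{For $\nu=4$ the displacements $\kappa_1$ and $\kappa_2$ give}
\begin{equation}
\frac{30}{31}\,\hat\psi\le\psi(1)\le\hat\psi,\qquad
\hat\psi=\frac{80\kappa_1-33\kappa_2-32}{60},
\label{eq.est}
\end{equation}
\emph{for every $\rho$. No function of $\kappa_1$ and $\kappa_2$ achieves a factor closer to one for all $\rho$.}

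To prove this we insert $\kappa_1=\psi(1)+\psi(3)$, $\kappa_2=2\psi(2)$ and $1=\psi(4)$, which gives
\begin{align}
30\,[\hat\psi-\psi(1)]&=\int\rho(dx)\,(1-x)(1-4x)^2\nonumber\\
&=\int\rho(dx)\,[1-x(3-4x)^2].
\end{align}
The first form is not negative, and the second is at most $\int\rho(dx)=\psi(1)$. This is Eq.~\eqref{eq.est}. For the optimality consider
\begin{equation}
\rho=\frac{64\,\delta_{1/4}+29\,\delta_1}{201}\quad\text{and}\quad
\rho=\frac{26\,\delta_0+64\,\delta_{3/4}}{201},
\end{equation}
where $\delta_x$ is a unit weight at $x$. Both have $\psi(4)=1$, $\kappa_1=264/201$ and $\kappa_2=276/201$, whereas $\psi(1)$ equals $93/201$ and $90/201$, respectively.

The function $1-R$ is increasing and concave and vanishes at zero. Eqs.~\eqref{eq.loss} and \eqref{eq.est} therefore give, for any distribution of $\eta$,
\begin{equation}
\frac{30}{31}\,[1-R(\lambda\hat\psi)]\le1-\av{\xi}\le1-R(\lambda\hat\psi).
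\label{eq.final}
\end{equation}
The mean loss in Pb-Pb is read off from the single meson suppression $R=I(\lambda)/I(0)$ of a system of size $\lambda\hat\psi$. The extrapolation to vanishing size enters only through the normalization $I(0)$. Table~\ref{table1} compares collision spectra which the single meson yields cannot distinguish. For other $\nu$ the substitution $x\to x^{\nu/4}$ gives the same bounds for $\psi(\nu/4)$ and $1-\av{\xi^{\nu/4}}$, in terms of $\kappa_{\nu/4}$ and $\kappa_{\nu/2}$.

\begin{table}
\renewcommand\arraystretch{1.3}
\begin{tabular}{l|ccccc}
\toprule
Collision spectrum & $\kappa_1$ & $\kappa_2$ & $\psi(1)$ & $\hat\psi$ & $1-\av{\xi}$\\
\midrule
drag & 1 & 1 & 0.250 & 0.250 & 0.44\\
$(1-x)^{-3/2}$ & 1.204 & 1.254 & 0.376 & 0.382 & 0.58\\
$(1-x)^{-1}$ & 1.360 & 1.440 & 0.480 & 0.488 & 0.67\\
flat & 1.563 & 1.667 & 0.625 & 0.633 & 0.76\\
stopping & 2 & 2 & 1 & 1.033 & 0.90\\
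\bottomrule
\end{tabular}
\caption{Rounded exact values for $\nu=4$. All five spectra give the same single meson yields in all systems. The last column is for $R=0.1$ and a depth without fluctuations.}
\label{table1}
\end{table}

If $I_0$ and $P_{s,0}$ are taken from pQCD, the normalizations in Eqs.~\eqref{eq.I} and \eqref{eq.P} give $\av{z^4}$, $\av{z^2}$ and the product $\av{z}\av{z^3}$. The Cauchy-Schwarz inequalities $\av{z}^2\le\av{z^2}$ and $\av{z^3}^2\le\av{z^2}\av{z^4}$ then yield
\begin{equation}
\frac{\av{z}\av{z^3}}{\sqrt{\av{z^2}\av{z^4}}}\le\av{z}\le\sqrt{\av{z^2}} .
\end{equation}
For a fragmentation function proportional to $z^6(1-z)$, for example, the mean loss of 22.2\% is confined between 21.1\% and 23.0\%.

\section{Conclusion}
\label{sec.6}

We have determined which heavy meson data separate the energy loss in the QGP from hadronization when the form of neither process is known. Single meson spectra separate the two suppression factors, but not the two momentum shifts, even if they are known in all systems. One pair correlation leaves a continuous family of solutions as well.

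Two classes of pairs remove this freedom. Their system size dependence gives the complete hadronization matrix and the complete collision operator, with any momentum dependence and with any correlation between the path lengths. For a known geometry three systems generically suffice. The variety of $Q\bar Q$ production processes is what makes the separation possible.

In the high $p_T$ limit considered here, the pair yields are shifted copies of the single meson yield as a function of the size. Two such shifts reduce the ambiguity of the mean loss in the QGP, a factor of two in our Pb-Pb example, to about 3\%.

These are statements about exact data in the model of section~\ref{sec.2}. We have not evaluated the matrices $C_a$ at higher orders, nor estimated the statistics or the number of bins which an experiment can reach. Shadowing, colour coherence of the pair and the dependence of coalescence on the local flow are neglected. Their effect could be measured by applying the reconstruction to the output of a transport code, where both momentum shifts are known.

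\end{document}
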